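\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{A Constant-Factor Approximation for Matroid Median With Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a polynomial-time constant-factor approximation algorithm for the matroid median problem with outliers. The algorithm is deterministic, works for any matroid given by an oracle, and violates neither the matroid constraint nor the bound on the number of outliers. It also handles opening costs and $p$-th powers of distances, including the means objective. Earlier constant-factor algorithms for this problem take time exponential in the rank or the number of outliers. Our techniques include a local search whose potential comes from filtering the clients at every distance scale, and an analysis based on lotteries between the current solution and an optimal one.
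\end{abstract}

\section{Introduction}

In the Matroid Median problem we are given clients and facilities in a metric space, together with a matroid on the facilities. We must open an independent set of facilities so that the total distance from the clients to their nearest open facilities is small. The $k$-median problem is the case of a uniform matroid. Krishnaswamy et al.\ \cite{KKNSS} introduced the problem and gave a $16$-approximation. The ratio was later lowered to $9$ \cite{CL}, to $8$ \cite{Swamy} and to $7.081$ \cite{KLS}.

A few remote clients can dominate such an objective. In the \emph{robust} model of Charikar et al.\ \cite{CKMN}, only $t$ of the $n$ clients have to be served, and the rest are \emph{outliers}. Chen \cite{Chen} found the first constant-factor approximation for robust $k$-median. Krishnaswamy, Li and Sandeep \cite{KLS} obtained the ratio $7.081+\epsilon$, as well as a constant ratio for robust $k$-means. Gupta, Moseley and Zhou \cite{GMZ} improved the former to $6.994+\epsilon$.

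For the center objective, matroid constraints and outliers can be handled together. Chen et al.\ \cite{CLLW} gave a $7$-approximation for Robust Matroid Center, and Harris, Pensyl, Srinivasan and Trinh \cite{HPST} gave a tight $3$-approximation in their work on lottery models.

Much less is known for the median objective. Swamy \cite{Swamy} gave a $24$-approximation for the variant in which each unserved client pays a penalty, but this does not control the number of outliers. Agrawal et al.\ \cite{AISX} gave a $(2+\epsilon)$-approximation for matroid median with outliers in time that is fixed-parameter tractable in the rank and the number of outliers; see also \cite{JK}. To our knowledge, no constant ratio was known in polynomial time. We obtain one here.

\subsection{The Robust Matroid Median problem}

An instance of the Robust Matroid Median (\textsf{RMatMedian}) problem consists of a set $C$ of $n$ clients, a set $F$ of facilities, a metric $d$ on $F\cup C$, opening costs $f_i$ for $i \in F$, a matroid $\M$ on $F$ of rank $k\geq 1$, and an integer $1\leq t\leq n$. Distances and opening costs are non-negative integers, and distinct points may be at distance zero. The matroid is given by an independence oracle.

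We treat all integer exponents $p\geq 1$ at once. For $S\subseteq F$ and $X\subseteq C$, let
$$ c(S,X):=\sum_{i\in S}f_i+\sum_{j\in X}d(j,S)^p, \qquad \cost(S):=\min_{|X|=t}c(S,X), $$
where $d(j,\emptyset)=\infty$. The goal is to find an independent set $S$ of minimum cost, and we write $\OPT$ for this minimum. The \textsf{RMatMedian} problem is the case $p=1$. The Robust Matroid Means (\textsf{RMatMeans}) problem is the case $p=2$.

\subsection{Our contributions and techniques}

\begin{theorem}\label{thm:median}
The \textsf{RMatMedian} and \textsf{RMatMeans} problems have deterministic polynomial-time constant-factor approximation algorithms.
\end{theorem}

This is a special case of the next theorem, which also gives one constant ratio for the $\ell_p$-norm of the distances for all $p$.

\begin{theorem}\label{thm:main}
Let $\alpha=2.56\cdot 10^6$. There is a deterministic algorithm, with running time polynomial in the input size and $p$, which returns sets $S\subseteq F$ and $X\subseteq C$ such that
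\begin{itemize}
\item $S$ is independent in $\M$,
\item $|X|=t$,
\item $c(S,X)\leq \alpha^p\cdot\OPT$.
\end{itemize}
\end{theorem}

The constant is large. We have chosen the parameters to keep the proofs short.

Our starting point is the method of Harris et al.\ \cite{HPST}. They filter the instance into disjoint clusters, so that coverage is measured by a linear function on a matroid intersection polytope. They then turn a fractional point of this polytope into a lottery over integral solutions. With a sum objective there are two quantities to control, cost and coverage. A good fractional point may be a mixture of a cheap solution that serves too few clients and a very expensive one that serves enough. Under a matroid constraint these two can differ along a long alternating path, so their costs can be far apart even when every single facility accounts for little cost.

We therefore apply the method differently. We filter at every distance scale, which gives a linear potential that measures cost and coverage together. We reduce this potential by local search, in phases, with a growing penalty for each client missing from the target $t$. The lotteries appear only in the analysis, where they interpolate between the current solution and an optimal one.

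The danger is a move that lowers the potential by reaching far more than $t$ clients at a huge cost. We deal with it by a dichotomy. If some cheap solution serves noticeably more than $t$ clients, then a second, simpler local search uses this surplus to finish. Otherwise, a lottery argument shows that every large group of clients served by only one of the two solutions is isolated. There is then an improving move whose entire search space reaches only slightly more than $t$ clients. In such a search space the potential does bound the true cost.

Several ingredients come from other work. Our filtering rule is the greedy rule of \cite{CKMN}, in the matching form of \cite{CLLW} (see also \cite{AVZ}). Joining clusters of different radii by disjoint paths is due to Bajpai et al.\ \cite{BCCN}, who used it for priority center problems. Local search with growing penalties goes back to Chen \cite{Chen}, and local search on an auxiliary potential was used for $k$-median in \cite{CGHOS}. The disjoint balls in Section~\ref{sec:surplus} are standard in median rounding \cite{CGTS,KKNSS}. The dichotomy is similar in spirit to the treatment of dense clusters by Jia, Sheth and Svensson \cite{JSS}.

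\subsection{Organization}
Section~\ref{sec:prelim} sets up the lottery and the filtering algorithm. Section~\ref{sec:surplus} treats the case in which a cheap solution with surplus coverage exists. Section~\ref{sec:main} gives the main algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

For $S\subseteq F$, let $B(S,r):=\{j\in C: d(j,S)\leq r\}$ and $f(S):=\sum_{i\in S}f_i$. We write $B(i,r)$ for $B(\{i\},r)$ and $x^+$ for $\max\{x,0\}$. Ties between nearest facilities are broken by a fixed order on $F$. Our algorithms \emph{record} various independent sets as they run, and the final output is the cheapest recorded set.

\subsection{Matroid polytopes and routings}

The matroid polytope of $\M$ is the convex hull of the indicator vectors of its independent sets. We use the following form of matroid intersection. It concerns independent flows, which are a special case of submodular flows (see \cite{EG,Fujishige} and \cite[Chapter 60]{Schrijver}).

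\begin{theorem}\label{thm:flow}
Consider a digraph with sources $F$, a sink $z$, and integer lower and upper bounds on the arcs. Consider the flows that obey the bounds, are conserved at every vertex outside $F\cup\{z\}$, and whose vector of outflows on $F$ lies in the matroid polytope of $\M$. These flows form an integral polytope. In polynomial time one can find an integral point of it that minimizes a given linear function, or decide that it is empty.
\end{theorem}

\begin{definition}
A \emph{network} is an acyclic digraph, possibly with parallel arcs, whose vertex set contains $F$ and in which no arc enters a facility. A \emph{routing} $P$ is a family of vertex-disjoint directed paths whose first vertices form an independent set $S(P)\subseteq F$. A path may be a single vertex. A function of routings is \emph{linear} if it is a constant plus a sum of fixed weights over the vertices and arcs used.
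\end{definition}

Join every vertex of a network to a new sink $z$, and split every original vertex into an arc of capacity one. Routings then correspond to the integral flows of Theorem~\ref{thm:flow}. So we can minimize a linear function over routings in polynomial time, even if some vertices are required and others are forbidden.

\begin{definition}
A routing $Q$ is a \emph{hybrid} of the routings $P$ and $P'$ if it uses only vertices and arcs of $P$ and $P'$, each of its paths ends where a path of $P$ or $P'$ ends, and it uses every vertex that lies on both $P$ and $P'$.
\end{definition}

If a path of one of $P,P'$ shares no vertex with the other routing, then every hybrid either contains this path or avoids all its vertices.

\begin{proposition}\label{prop:lottery}
Let $P,P'$ be routings, let $\epsilon\in[0,1]$, and let $\mathcal J$ be a family of disjoint vertex sets. Let $\eta_J(Q)$ be the number of paths of $Q$ that end in $J$. There is a random hybrid $Q$ of $P$ and $P'$ such that
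\begin{itemize}
\item $\E[\varphi(Q)]=(1-\epsilon)\varphi(P)+\epsilon\varphi(P')$ for every linear function $\varphi$,
\item for each $J\in\mathcal J$, the number $\eta_J(Q)$ is always the floor or the ceiling of $(1-\epsilon)\eta_J(P)+\epsilon\,\eta_J(P')$.
\end{itemize}
\end{proposition}
\begin{proof}
In the flow formulation, redirect the sink arcs of each $J\in\mathcal J$ to a new vertex $z_J$, and add an arc from $z_J$ to $z$. Let $x$ be $(1-\epsilon)$ times the flow of $P$ plus $\epsilon$ times the flow of $P'$. Give each arc $e$ the bounds $\lfloor x_e\rfloor$ and $\lceil x_e\rceil$. By Theorem~\ref{thm:flow}, $x$ is a convex combination of integral flows within these bounds. The bounds force each of these flows to be a hybrid with the second property. Drawing one according to the coefficients gives the first property.
\end{proof}

\subsection{Filtering algorithm}

The following algorithm partitions $B(F,r)$ into non-empty \emph{clusters}.

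\begin{algorithm}[H]
\caption{$\textsc{Filtering}(r)$}
\begin{algorithmic}[1]
\STATE $V\gets C$
\WHILE{$B(F,r)\cap V\neq\emptyset$}
\STATE Choose $g\in F$ maximizing $|B(g,r)\cap V|$
\STATE Create the cluster $K:=B(g,3r)\cap V$, with center $g_K:=g$ and core $G_K:=B(g,r)\cap V$
\STATE $V\gets V\setminus K$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

A facility $i$ \emph{touches} a cluster $K$ if $B(i,r)\cap K\neq\emptyset$. In that case $d(i,g_K)\leq 4r$. The next fact is essentially from \cite{CLLW}; we include a proof for completeness.

\begin{proposition}\label{prop:filter}
For every $S\subseteq F$ there is a matching of facilities of $S$ to clusters that they touch, such that the matched clusters contain at least $|B(S,r)|$ clients in total.
\end{proposition}
\begin{proof}
Process the clusters in order of creation, and let $V_K$ be the set $V$ just before $K$ was created. If some unmatched $i\in S$ has $B(i,r)\cap G_K\neq\emptyset$, match it to $K$ and say that $K$ has type 1. Otherwise, if some unmatched $i\in S$ touches $K$, match it to $K$, say that $K$ has type 2, and mark the clients of $B(i,r)\cap V_K$. By the greedy choice, this marks at most $|G_K|$ clients.

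Let $j\in B(i,r)$ be an unmarked client, where $i\in S$, and let $K$ be the cluster containing $j$. Suppose $i$ was matched to an earlier cluster $K'$. Since $j\in V_{K'}$, type 1 would give $j\in K'$ and type 2 would mark $j$. So $i$ was still unmatched when $K$ was processed. Hence $K$ is matched, and if it has type 2 then $j\notin G_K$. Counting the unmarked and marked clients separately,
$$|B(S,r)|\leq\sum_{K\text{ of type 1}}|K|+\sum_{K\text{ of type 2}}\big(|K\setminus G_K|+|G_K|\big),$$
which is the total size of the matched clusters.
\end{proof}

\section{The Matroid Median problem with surplus coverage}\label{sec:surplus}

In this section we start from a cheap solution that serves almost $t$ clients. We show how to reach $t$ clients if there exists a cheap solution that serves somewhat more than $t$. For $\theta>0$, define the truncated cost
$$\cost_\theta(S):=\min_{|X|\leq t}\big(c(S,X)+\theta^p(t-|X|)\big).$$
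If $|B(S,\theta)|\geq t$, then $\cost_\theta(S)=\cost(S)$. Otherwise the minimum is attained at $X=B(S,\theta)$.

\begin{algorithm}[H]
\caption{$\textsc{Complete}(S,\theta)$}
\begin{algorithmic}[1]
\FOR{$k$ rounds}
\STATE Record $S$. Let $X\gets B(S,\theta)$, and stop if $|X|\geq t$
\STATE For $i\in S$, let $C_i$ be the set of clients of $X$ whose nearest facility in $S$ is $i$. Delete from $S$ every $i$ with $C_i=\emptyset$
\STATE For $i\in S$, let $s_i\gets d(i,S\setminus\{i\})$ and $D_i\gets\{g\in F:d(g,i)<s_i/2\}$
\FOR{all $I\subseteq S$ and $U\subseteq F$ with $|I|,|U|\leq 2$}
\STATE Choose $\pi(i)\in D_i\setminus U$ for each $i\in S\setminus I$ so that $Z_{I,U}:=\pi(S\setminus I)\cup U$ is independent and $\sum_{i\in S\setminus I}c(\{\pi(i)\},C_i)$ is minimum. If such a choice exists, record $Z_{I,U}$
\ENDFOR
\STATE $S\gets$ a set $Z_{I,U}$ of minimum $\cost_\theta$
\ENDFOR
\end{algorithmic}
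\end{algorithm}

Line 3 does not change $B(S,\theta)$ and does not increase $\cost_\theta(S)$. After it, no two facilities of $S$ are at distance zero. So $i\in D_i$, and the sets $D_i$ are pairwise disjoint. Thus line 6 is a weighted matroid intersection problem, which is feasible at least for $I=U=\emptyset$.

\begin{theorem}\label{thm:surplus}
Let $L>0$, and let $S$ be independent with $\cost_\theta(S)\leq L$. Suppose that there exist an independent set $O$ and a set $Y\subseteq C$ with
$$c(O,Y)\leq L\qquad\text{and}\qquad |Y|\geq t+15^pL/\theta^p.$$
Then $\textsc{Complete}(S,\theta)$ records a set of cost at most $9^pL$.
\end{theorem}

\noindent\textbf{Analysis.} Consider a round that starts with $\cost_\theta(S)\leq L$ and does not stop at line 2. Let $S$ denote the set after line 3, so that $c(S,X)\leq L$. For $i\in S$, let $o(i)$ be the nearest facility of $O$, and let $e_i:=d(i,o(i))$. We first put the comparison solution into a convenient form.

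\begin{proposition}\label{prop:form}
There are sets $C_i'\subseteq C_i$ for $i\in S$, and disjoint sets $T_u\subseteq Y\setminus X$ for $u\in O$, with the following properties. Write $\gamma_i:=\sum_{j\in C_i'}(d(j,i)+3e_i)^p$.
\begin{enumerate}
\item[(a)] At most one $i$ has $\emptyset\neq C_i'\neq C_i$.
\item[(b)] $\sum_i\gamma_i\leq 7^pL$.
\item[(c)] The nearest facility of $O$ to each client of $T_u$ is $u$. Also, $T_{o(i)}=\emptyset$ whenever $C_i'\neq\emptyset$.
\item[(d)] $\sum_i|C_i'|+\sum_u|T_u|\geq|Y|-(4^p+2^p)L/\theta^p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $j\in C_i\cap Y$ satisfies $e_i\leq d(j,S)+d(j,O)$. By Minkowski's inequality, $\sum_i|C_i\cap Y|\,e_i^p\leq 2^pL$. Select $|X\cap Y|$ clients of $X$ by exhausting the sets $C_i$ one at a time, in non-decreasing order of $e_i$. Let $C_i'$ be the selected part of $C_i$. Then (a) holds and
$$\sum_i|C_i'|\,e_i^p\leq 2^pL.$$
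Minkowski's inequality now gives $\sum_i\gamma_i\leq(L^{1/p}+6L^{1/p})^p$, which is (b). Next, reset $C_i'$ to $\emptyset$ whenever $e_i>\theta/2$. This preserves (a) and (b), and it discards at most $4^pL/\theta^p$ clients.

Put each client of $Y\setminus X$ into the set $T_u$ of its nearest facility $u\in O$. Then reset $T_{o(i)}$ to $\emptyset$ whenever $C_i'\neq\emptyset$. A client $j$ discarded in this step has $d(j,O)\geq d(j,i)-e_i>\theta/2$, because $j\notin X$. So there are at most $2^pL/\theta^p$ such clients. This proves (c) and (d).
\end{proof}

\begin{proposition}\label{prop:round}
Some set $Z=Z_{I,U}$ of this round satisfies $\cost(Z)\leq 9^pL$ or $\cost_\theta(Z)\leq\cost_\theta(S)-L/k$.
\end{proposition}
\begin{proof}
Call $i\in S$ \emph{paired} if $C_i'\neq\emptyset$ and $o(i)\in D_i$. The facilities $o(i)$ for paired $i$ are distinct. Let $O'$ be the set of all other facilities of $O$. By (c), $T_u=\emptyset$ for $u\notin O'$.

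Form a network with a new vertex $v_i$ for each $i\in S$ and a new vertex $v_u'$ for each $u\in O'$. Its arcs form two routings. The routing $P$ consists of the arcs $(i,v_i)$ for $i\in S$. The routing $P'$ consists of the arcs $(o(i),v_i)$ for paired $i$ and the arcs $(u,v_u')$ for $u\in O'$. If $o(i)=i$, we use two parallel arcs.

In a hybrid $Q$, say that $i\in S$ is \emph{kept} if $v_i$ is reached by the arc of $P$, \emph{moved} if it is reached by the arc of $P'$, and \emph{closed} if it is not reached. Paired facilities are never closed. Say that $u\in O'$ is \emph{opened} if $v_u'$ is reached. Define the linear functions
\begin{align*}
a(Q)&:=f(S(Q))+\sum_{i\text{ kept}}\ \sum_{j\in C_i}d(j,i)^p+\sum_{i\text{ not kept}}\gamma_i+\sum_{u\text{ opened}}\ \sum_{j\in T_u}d(j,u)^p,\\
N(Q)&:=\sum_{i\text{ kept}}|C_i|+\sum_{i\text{ not kept}}|C_i'|+\sum_{u\text{ opened}}|T_u|,\\
\psi(Q)&:=a(Q)+\theta^p(t-N(Q)).
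\end{align*}
Every hybrid has $a(Q)\leq c(S,X)+7^pL+c(O,Y)\leq 9^pL$. Moreover, $\psi(P)=\cost_\theta(S)\geq0$, and Proposition~\ref{prop:form} gives
$$\psi(P')\leq(1+7^p)L+(4^p+2^p-15^p)L\leq -L.$$

Apply Proposition~\ref{prop:lottery} with $\epsilon=1/k$ and the two sets $\{v_i: i\text{ is not paired}\}$ and $\{v_u':u\in O'\}$. Each has at most $k$ elements, so every outcome has at most one closed and at most one opened facility. Fix an outcome $Q$ with
$$\psi(Q)\leq(1-1/k)\psi(P)+\psi(P')/k\leq\cost_\theta(S)-L/k.$$

Put the closed facility, if any, into $I$, and the opened facility, if any, into $U$. If some moved $i$ has $C_i'\neq C_i$, also put $i$ into $I$ and $o(i)$ into $U$. By (a), we have $|I|,|U|\leq 2$. For $i\in S\setminus I$, set $\pi(i)=i$ if $i$ is kept and $\pi(i)=o(i)$ if $i$ is moved. This choice is feasible in line 6. Its value is at most the part of $a(Q)$ that comes from the paths ending at $v_i$ for $i\in S\setminus I$, since each moved $i\notin I$ has $C_i'=C_i$. The choice actually made in line 6 is at least as good.

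It remains to serve the other clients counted by $N(Q)$ from $Z=Z_{I,U}$. If $u$ is opened, then $u\in Z$ serves $T_u$. If $i\in I$ is moved, then $o(i)\in Z$ serves $C_i'$ at connection cost at most $\gamma_i$. Finally, suppose that $i$ is closed and $C_i'\neq\emptyset$. Since $i$ is not paired, $s_i\leq 2e_i$. Let $i'\in S\setminus\{i\}$ be at distance $s_i$ from $i$. It is not closed, so $Z$ meets $D_{i'}$. As $s_{i'}\leq s_i$, we get $d(i,Z)\leq\frac32s_i\leq 3e_i$. So $C_i'$ is again served at connection cost at most $\gamma_i$.

We have found a set $X'$ with $|X'|=N(Q)$ and $c(Z,X')\leq a(Q)$. If $|X'|\geq t$, then $\cost(Z)\leq 9^pL$. Otherwise, $\cost_\theta(Z)\leq\psi(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Suppose that no recorded set has cost at most $9^pL$. While $\cost_\theta(S)\leq L$, the algorithm cannot stop at line 2, since then $\cost(S)=\cost_\theta(S)$. So, by Proposition~\ref{prop:round}, each round lowers $\cost_\theta(S)$ by at least $L/k$. After $k$ rounds we have a recorded set of truncated cost zero. Its cost is also zero, a contradiction.
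\end{proof}

\section{The Matroid Median problem with outliers}\label{sec:main}

We now define the potential, state the main algorithm and analyze it. Throughout this section, $b:=2^p$ and $r_\ell:=2^\ell-1$. Note that $\sum_{\ell=0}^hb^\ell\leq 2b^h$.

\subsection{A linear potential}

The clusters of \emph{level} $\ell$ are those produced by $\textsc{Filtering}(r_\ell)$. Fix $h\geq0$ and let $\rho:=15\cdot2^h$. The network $\N_h$ has a vertex for each facility and for each cluster of each of the levels $0,\ldots,h$. There is an arc from each facility to each cluster that it touches. There is an arc from a cluster to a cluster of higher level whenever some facility touches both.

For a routing $P$ in $\N_h$, let $W_\ell(P)$ be the union of the level-$\ell$ clusters on $P$. The \emph{potential} of $P$, and the \emph{charge} of a client $j$, are
$$\Phi(P):=f(S(P))+\sum_{\ell=0}^hb^\ell\big(t-|W_\ell(P)|\big),\qquad \chi_P(j):=\sum_{\ell\leq h:\ j\notin W_\ell(P)}b^\ell.$$
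We write $\chi_P(Y):=\sum_{j\in Y}\chi_P(j)$. The function $\Phi$ is linear, because the clusters of one level are disjoint. Its terms can be negative, so a small potential alone does not imply a small cost. The next two propositions compare the two.

\begin{proposition}\label{prop:upper}
Let $S$ be independent and let $X\subseteq C$ with $|X|\leq t$. There is a routing $P$ with $S(P)=S$ and
$$\Phi(P)\leq f(S)+\sum_{\ell=0}^hb^\ell\big(t-|W_\ell(P)|\big)^+\leq 2c(S,X)+2b^h(t-|X|).$$
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:filter} at every level. Let the path of $i\in S$ visit the clusters matched to $i$, in order of level. Then $|W_\ell(P)|\geq|B(S,r_\ell)|$. Since distances are integers,
$$\big(t-|W_\ell(P)|\big)^+\leq t-|X|+|\{j\in X:d(j,S)\geq2^\ell\}|.$$
Multiply by $b^\ell$ and sum over $\ell$. A client $j\in X$ contributes at most $\sum_{\ell:\,2^\ell\leq d(j,S)}b^\ell\leq 2d(j,S)^p$.
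\end{proof}

\begin{proposition}\label{prop:lower}
Let $P$ be a routing in $\N_h$, and let $S=S(P)$.
\begin{enumerate}
\item[(a)] A level-$\ell$ cluster on the path of $i\in S$ is contained in $B(i,15r_\ell)\subseteq B(i,\rho)$.
\item[(b)] We have $d(j,S)^p\leq30^p\chi_P(j)$ for $j\in W_h(P)$, and $d(j,S)^p\leq105^p\chi_P(j)$ for $j\in B(S,7\rho)$.
\item[(c)] If $B(S,\rho)\subseteq Y\subseteq C$, then $f(S)+\chi_P(Y)\leq\Phi(P)+2b^h(|Y|-t)^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If an arc joins clusters of levels $s$ and $s'$, their centers are within distance $4r_s+4r_{s'}$. So the center of a level-$\ell$ cluster on the path is within distance $4r_\ell+8\sum_{s<\ell}r_s\leq12r_\ell$ of $i$. The clients of this cluster are within $3r_\ell$ of its center.

(b) For $j\in W_h(P)$, let $\ell$ be the least level with $j\in W_\ell(P)$. If $\ell=0$, then $d(j,S)=0$. Otherwise $d(j,S)\leq30\cdot2^{\ell-1}$ and $\chi_P(j)\geq b^{\ell-1}$. For $j\in B(S,7\rho)\setminus W_h(P)$, we have $d(j,S)\leq105\cdot2^h$ and $\chi_P(j)\geq b^h$.

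(c) By (a), $Y$ contains every set $W_\ell(P)$. Hence $f(S)+\chi_P(Y)=\Phi(P)+(|Y|-t)\sum_{\ell\leq h}b^\ell$.
\end{proof}

\subsection{The main algorithm}

We first test whether $\OPT=0$, by maximizing $|W_0(P)|$ over the routings in $\N_0$ that use only facilities of opening cost zero. By Propositions~\ref{prop:filter} and \ref{prop:lower}(a), the maximum is at least $t$ exactly when $\OPT=0$, and in that case $S(P)$ is optimal. Otherwise we multiply all distances by $n$ and all opening costs by $n^p$. So we may assume that $\OPT\geq n\geq t$.

Let $\bar H$ be the least integer with $b^{\bar H}>2\cost(\{i\})$, where $\{i\}$ is an arbitrary independent singleton. The algorithm has $\bar H$ phases. In phase $h$, the symbols $\Phi$ and $\rho$ refer to $\N_h$, and a routing $P$ is called \emph{short} if
$$|B(S(P),7\rho)|<t.$$

\begin{algorithm}[H]
\caption{$\textsc{RMatMedianSearch}$}
\begin{algorithmic}[1]
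\STATE $S\gets\emptyset$
\FOR{$h=1,\ldots,\bar H$}
\STATE Run $\textsc{Complete}(S,2^{h+14})$ on a copy of $S$
\STATE $P\gets$ a routing in $\N_h$ of minimum potential subject to $S(P)=S$
\FOR{$kp(\bar H+6)$ rounds}
\FOR{all $I\subseteq S$ and $U\subseteq F$ with $|I|,|U|\leq1$}
\STATE $F_{I,U}\gets U\cup\{i\in F:d(i,S\setminus I)\leq2\rho\}$
\STATE Find a routing $Q_{I,U}$ of minimum potential subject to $S(Q_{I,U})\subseteq F_{I,U}$, and record $S(Q_{I,U})$
\ENDFOR
\STATE $P\gets$ a routing of minimum potential among $P$ and those $Q_{I,U}$ that are short
\STATE $S\gets S(P)$
\ENDFOR
\ENDFOR
\RETURN the cheapest recorded set, together with its $t$ nearest clients
\end{algorithmic}
\end{algorithm}

Every recorded set is independent. By Theorem~\ref{thm:flow}, the running time is polynomial in the input size and $p$. It remains to bound the cost.

\subsection{Analysis of \textsc{RMatMedianSearch}}

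Let $\Lambda=b^H$ be the least power of $b$ that exceeds $2\,\OPT$. Then $1\leq H\leq\bar H$ and $t<\Lambda\leq4^p\,\OPT$. Put $\Gamma:=64^p\Lambda$, and note that $10^{4p}\,\Gamma\leq\alpha^p\,\OPT$. We assume from now on that
\begin{equation}\label{eq:assume}
\text{every recorded set has cost greater than }10^{4p}\,\Gamma,
\end{equation}
and derive a contradiction. We will prove the following statement by induction for $h=0,\ldots,H$.
\begin{description}
\item[Invariant $(\mathrm I_h)$:] After $h$ phases, there is a set $X\subseteq C$ with $t-\Lambda/b^h<|X|<t$ and $c(S,X)\leq30^p\Lambda$.
\end{description}
The invariant $(\mathrm I_0)$ holds with $X=\emptyset$. The invariant $(\mathrm I_H)$ is impossible, since it requires $t-1<|X|<t$.

Fix a phase $1\leq h\leq H$ and assume $(\mathrm I_{h-1})$. Let $\Delta:=\Gamma/b^h$, which is a positive integer. We first show that no cheap solution has a surplus of $\Delta$ clients.

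\begin{proposition}\label{prop:nosurplus}
If $O$ is independent and $c(O,Y)\leq1024^p\,\Gamma$, then $|Y|<t+\Delta$.
\end{proposition}
\begin{proof}
Let $\theta=2^{h+14}$ and $L:=\theta^p\Delta/15^p=(2^{14}/15)^p\,\Gamma\geq1024^p\,\Gamma$. By $(\mathrm I_{h-1})$, the set $S$ in line 3 satisfies
$$\cost_\theta(S)\leq30^p\Lambda+\theta^p\Lambda/b^{h-1}=(30^p+2^{15p})\Lambda\leq2^{16p}\Lambda=1024^p\,\Gamma\leq L.$$
If $|Y|\geq t+\Delta$, then by Theorem~\ref{thm:surplus} line 3 records a set of cost at most $9^pL<10^{4p}\,\Gamma$. This contradicts \eqref{eq:assume}.
\end{proof}

\begin{proposition}\label{prop:start}
The routing $P$ of line 4 is short, and $\Phi(P)\leq\Gamma$.
\end{proposition}
\begin{proof}
Take $X$ from $(\mathrm I_{h-1})$. Proposition~\ref{prop:upper} gives $\Phi(P)\leq(2\cdot30^p+2b)\Lambda\leq\Gamma$. If $P$ were not short, we could add $t-|X|$ clients of $B(S,7\rho)$ to $X$. This would give
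$$\cost(S)\leq30^p\Lambda+(7\rho)^p\Lambda/b^{h-1}=(30^p+210^p)\Lambda.$$
Since $S$ was recorded in line 3, this contradicts \eqref{eq:assume}.
\end{proof}

\subsubsection{Hybrids of the current and the optimal solution}

Consider a round that begins with a short routing $P$ with $\Phi(P)\leq\Gamma$, and let $S=S(P)$. Let $S^*$ be an optimal solution. Let $P^*$ be the routing given by Proposition~\ref{prop:upper} for $S^*$ and its $t$ nearest clients. Then $\Phi(P^*)\leq2\,\OPT\leq\Lambda-1$. Define
$$X:=W_h(P),\qquad X^*:=W_h(P^*),\qquad R:=B(S,7\rho)\setminus X,\qquad R^*:=B(S^*,7\rho)\setminus X^*.$$
By Proposition~\ref{prop:lower}(a), $X\subseteq B(S,\rho)$ and $X^*\subseteq B(S^*,\rho)$.

\begin{proposition}\label{prop:tidy}
We have $|X|,|X^*|\geq t-\Delta$ and $|R|,|R^*|\leq2\Delta$. Moreover,
$$f(S)+f(S^*)+\chi_P(X)+\chi_{P^*}(X^*)\leq4\Gamma.$$
\end{proposition}
\begin{proof}
Since $P$ is short, all terms of $\Phi(P)$ are non-negative. Hence $b^h(t-|X|)\leq\Gamma$, which gives $|X|\geq t-\Delta$ and $|R|\leq\Delta$. Proposition~\ref{prop:lower}(c), applied to $B(S,\rho)$, gives $f(S)+\chi_P(X)\leq\Gamma$.

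By Proposition~\ref{prop:upper}, $b^h(t-|X^*|)\leq\Lambda$, so $|X^*|\geq t-\Delta$. We claim that $|B(S^*,7\rho)|<t+\Delta$. Otherwise we could add $\Delta$ clients of this set to the $t$ clients served by $S^*$. The total cost would be at most $\OPT+105^p\,\Gamma\leq1024^p\,\Gamma$, contrary to Proposition~\ref{prop:nosurplus}. The claim gives $|R^*|\leq2\Delta$. Together with Proposition~\ref{prop:lower}(c), it also gives $f(S^*)+\chi_{P^*}(X^*)\leq\Lambda+2\Gamma\leq3\Gamma$.
\end{proof}

We now single out the facilities of each solution that are far from the other solution:
$$A:=\{i\in S:d(i,S^*)>2\rho\},\qquad A^*:=\{i\in S^*:d(i,S)>2\rho\}.$$
By Proposition~\ref{prop:lower}(a), the path of such a facility shares no vertex with the other routing. So a hybrid of $P$ and $P^*$ uses a facility $i\in A\cup A^*$ exactly when one of its paths ends at the last vertex of the path of $i$. We may therefore apply Proposition~\ref{prop:lottery} to subsets of $A\cup A^*$, with each facility standing for this last vertex.

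For $i\in A$, the \emph{star} $C_i$ is the set of clients of $X$ whose nearest facility in $S$ is $i$. For $i\in A^*$, it is the set of clients of $X^*$ whose nearest facility in $S^*$ is $i$. In both cases $C_i\subseteq B(i,\rho)$. So the stars of $A$ lie in $X\setminus X^*$, the stars of $A^*$ lie in $X^*\setminus X$, and all stars are disjoint. Write $m(J):=\sum_{i\in J}|C_i|$.

A client of $X\setminus X^*$ that is in no star is within distance $\rho$ of $S\setminus A$. It is therefore within $3\rho$ of $S^*$ and belongs to $R^*$. The same argument applies with the two solutions exchanged. By Proposition~\ref{prop:tidy},
\begin{equation}\label{eq:count}
|X\cap X^*|+m(A)\geq t-3\Delta,\qquad|X\cap X^*|+m(A^*)\geq t-3\Delta.
\end{equation}

For a hybrid $Q$, let $X_Q$ be the union of $X\cap X^*$ and the stars of the facilities in $S(Q)\cap(A\cup A^*)$.

\begin{proposition}\label{prop:hybrid}
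Every hybrid $Q$ of $P$ and $P^*$ satisfies $c(S(Q),X_Q)\leq4\cdot30^p\,\Gamma$.
\end{proposition}
\begin{proof}
The hybrid uses every cluster that lies on both routings, and the clusters of one level are disjoint. So $W_\ell(Q)\supseteq W_\ell(P)\cap W_\ell(P^*)$ for all $\ell$. Thus each $j\in X\cap X^*$ lies in $W_h(Q)$, and Proposition~\ref{prop:lower}(b) gives
$$d(j,S(Q))^p\leq30^p\chi_Q(j)\leq30^p\big(\chi_P(j)+\chi_{P^*}(j)\big).$$
Each other client of $X_Q$ can use the facility of its star. This costs at most $30^p\chi_P(j)$ for a star of $A$, and at most $30^p\chi_{P^*}(j)$ for a star of $A^*$. Since $S(Q)\subseteq S\cup S^*$, the claim follows from Proposition~\ref{prop:tidy}.
\end{proof}

The next proposition is the main step. It says that a large star has no other star of the same solution nearby. If it did, a lottery could keep only some of these stars open and serve part of the others cheaply, which would create a surplus.

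\begin{proposition}\label{prop:isolated}
Let $J$ be a subset of $A$ or of $A^*$, with $|J|\geq2$ and with all pairwise distances at most $4\rho$. Then $m(J)<8\Delta$.
\end{proposition}
\begin{proof}
Suppose that $m(J)\geq8\Delta$. Apply Proposition~\ref{prop:lottery} to $P$ and $P^*$, with $\epsilon=1/2$ and the single set $J$. Each facility of $A\cup A^*$ lies in $S(Q)$ with probability $1/2$. Since $|J|/2\geq1$, the set $S(Q)$ always meets $J$.

Let $\mu:=m(J\setminus S(Q))$. The $\mu$ clients in the stars of $J\setminus S(Q)$ lie outside $X_Q$ and within distance $5\rho$ of $S(Q)$. Let $Y_Q$ consist of $X_Q$ and $\min\{\mu,8\Delta\}$ of these clients. By Proposition~\ref{prop:hybrid}, every outcome satisfies
$$c(S(Q),Y_Q)\leq(4\cdot30^p+8\cdot75^p)\,\Gamma\leq1024^p\,\Gamma.$$
By \eqref{eq:count}, $\E[|X_Q|]\geq t-3\Delta$. Both $\mu$ and $8\Delta$ are at most $m(J)$, so
$$\E[\min\{\mu,8\Delta\}]\geq\frac{8\Delta}{m(J)}\,\E[\mu]=4\Delta.$$
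Hence some outcome has $|Y_Q|\geq t+\Delta$, contrary to Proposition~\ref{prop:nosurplus}.
\end{proof}

\begin{proposition}\label{prop:reach}
Let $I\subseteq A$ and $U\subseteq A^*$, with $|I|,|U|\leq1$. Then
$$|B(F_{I,U},\rho)|\leq t-m(I)+m(U)+20\Delta.$$
\end{proposition}
\begin{proof}
We have $B(F_{I,U},\rho)\subseteq B(S\setminus I,3\rho)\cup B(U,\rho)$. We bound the two sets in turn.

First, we show that $|B(S\setminus I,3\rho)|\leq t-m(I)+8\Delta$. Since $P$ is short, $|B(S,3\rho)|<t$. So we may assume that $I=\{i\}$ and $|C_i|>8\Delta$. Suppose that another facility $i'\in S$ is within distance $4\rho$ of $i$. If $i'\in A$, then $J=\{i,i'\}$ contradicts Proposition~\ref{prop:isolated}. If $i'\notin A$, then all of $C_i$ is within distance $\rho+4\rho+2\rho$ of $S^*$. So $C_i\subseteq R^*$, which contradicts $|R^*|\leq2\Delta$. Hence there is no such $i'$, and $B(S\setminus I,3\rho)\subseteq B(S,3\rho)\setminus C_i$. The bound follows.

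Second, we show that $|B(U,\rho)|\leq m(U)+12\Delta$. We may assume that $U=\{u\}$. Let $J:=\{u'\in A^*:d(u,u')\leq2\rho\}$. Either $J=U$, or $m(J)<8\Delta$ by Proposition~\ref{prop:isolated}. Consider a client $j\in B(u,\rho)$. We have $j\notin X$, because $d(j,S)>\rho$. If $j\notin X^*$, then $j\in R^*$. Otherwise, let $u'$ be its nearest facility in $S^*$, so that $d(j,u')\leq\rho$ and $d(u,u')\leq2\rho$. If $u'\in A^*$, then $j$ is in a star of $J$. If $u'\notin A^*$, then $d(j,S)\leq3\rho$, and so $j\in R$. Therefore
$$|B(u,\rho)|\leq m(J)+|R|+|R^*|\leq m(U)+12\Delta.$$
Adding the two bounds proves the claim.
\end{proof}

\subsubsection{Progress of the local search}

\begin{proposition}\label{prop:progress}
In the round under consideration, some routing $Q_{I,U}$ is short and satisfies
$$\Phi(Q_{I,U})\leq(1-1/k)\,\Phi(P)+(\Lambda-1)/k.$$
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:lottery} to $P$ and $P^*$, with $\epsilon=1/k$ and the two sets $A$ and $A^*$. Each has at most $k$ elements. So there is a hybrid $Q$ with
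$$\Phi(Q)\leq(1-1/k)\,\Phi(P)+\Phi(P^*)/k$$
for which the sets $I:=A\setminus S(Q)$ and $U:=A^*\cap S(Q)$ have at most one element each.

We claim that $S(Q)\subseteq F_{I,U}$. A facility of $S(Q)$ lies in $S\setminus I$, in $U$, or in $S^*\setminus A^*$. In the last case it is within distance $2\rho$ of some facility of $S$. That facility is not in $A$, and hence not in $I$. This proves the claim. It follows that $\Phi(Q_{I,U})\leq\Phi(Q)$, which gives the stated inequality. In particular, $\Phi(Q_{I,U})\leq\Gamma$.

It remains to show that $Q_{I,U}$ is short. Propositions~\ref{prop:hybrid} and \ref{prop:nosurplus} give
$$|X\cap X^*|+m(A)-m(I)+m(U)=|X_Q|<t+\Delta.$$
By \eqref{eq:count}, we get $m(U)-m(I)<4\Delta$. Let $Z:=S(Q_{I,U})$. Since $Z\subseteq F_{I,U}$, Proposition~\ref{prop:reach} gives $|B(Z,\rho)|\leq t+24\Delta$.

Suppose that $Q_{I,U}$ is not short. Then there is a set $Y$ with $B(Z,\rho)\subseteq Y\subseteq B(Z,7\rho)$ and $t\leq|Y|\leq t+24\Delta$. By parts (b) and (c) of Proposition~\ref{prop:lower},
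$$\cost(Z)\leq c(Z,Y)\leq105^p\big(\Phi(Q_{I,U})+48\,b^h\Delta\big)\leq49\cdot105^p\,\Gamma<10^{4p}\,\Gamma.$$
Since $Z$ is recorded, this contradicts \eqref{eq:assume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We complete the induction step. By Propositions~\ref{prop:start} and \ref{prop:progress}, the routing $P$ is short and has $\Phi(P)\leq\Gamma$ throughout phase $h$. Moreover, after $q$ rounds we have
$$\Phi(P)-(\Lambda-1)\leq(1-1/k)^q\,\Gamma.$$
Since $\Gamma=2^{p(H+6)}$, the right-hand side is less than $1$ for $q=kp(\bar H+6)$. So $\Phi(P)<\Lambda$ at the end of the phase.

Let $X=W_h(P)$ for this final routing. As $P$ is short, $|X|<t$ and all terms of $\Phi(P)$ are non-negative. Hence $b^h(t-|X|)<\Lambda$. By parts (b) and (c) of Proposition~\ref{prop:lower},
$$c(S,X)\leq30^p\big(f(S)+\chi_P(B(S,\rho))\big)\leq30^p\,\Phi(P)\leq30^p\Lambda.$$
This proves $(\mathrm I_h)$.

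By induction we obtain $(\mathrm I_H)$, which is impossible. So \eqref{eq:assume} is false, and the algorithm returns an independent set of cost at most $10^{4p}\,\Gamma\leq\alpha^p\,\OPT$.
\end{proof}

Theorem~\ref{thm:median} follows by taking $p=1$ and $p=2$.

\end{document}
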